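\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tp}{\mathrm{tp}}
\newcommand{\Rep}{\mathit{Rep}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\z}{\mathsf{z}}
\newcommand{\hd}{\mathrm{hd}}
\newcommand{\tl}{\mathrm{tl}}
\newcommand{\ar}[1]{{\rightarrow}#1}
\newcommand{\tg}[1]{\underline{#1}}

\title{On Weak Interpolation in Finite-Variable Logics:\\
Amalgamation and Local Finiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $2\le n<\omega$. We show that if axiom schemes are added to
$n$-variable First Order Logic so that the weak form of Craig's
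Interpolation Theorem holds, then only boundedly many relations of arity
less than $n$ are definable in each model. In algebraic terms, every
variety of $n$-dimensional representable cylindric or polyadic equality
algebras with the Amalgamation Property is locally finite, finitely
axiomatizable and decidable. In particular there are only countably many
such varieties. Representability is essential: for every finite $n\ge5$
we construct continuum many varieties of $n$-dimensional cylindric
algebras with the Amalgamation Property. None of these is locally finite
or decidable, and each has weak but not strong interpolation.

\medskip\noindent
{\em AMS Classification:} 03C40, 03G15, 08B25.\\
{\em Keywords:} Craig Interpolation, Amalgamation, Finite-Variable Logic,
Varieties of Cylindric Algebras.
\end{abstract}

\section{Introduction}

Craig's Interpolation Theorem fails in First Order Logic with $n\ge2$
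variables. It fails even in its weak form, which concerns the consequence
relation and not implication. A natural attempt at a repair is to keep the
language and add axiom schemes, so that fewer models are admitted.
Algebraically, one passes to a subvariety of the class $RCA_n$ of
representable cylindric algebras or, if variables may be permuted freely,
of the class $RPEA_n$ of representable polyadic equality algebras. Weak
interpolation then corresponds to the Amalgamation Property ($AP$), see
Pigozzi \cite{pigo}. This leads to the question of which subvarieties have
$AP$. For Heyting algebras the corresponding question was answered by
Maksimova \cite{maks}.

We recall what is known. Comer \cite{comer69} proved that $AP$ fails for
$RCA_n$, for $RPEA_n$ and for the class $CA_n$ of all cylindric algebras.
Marx and Areces \cite{ma} gave a strong counterexample to interpolation,
and a criterion for such failures in terms of frames and bisimulations.
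Beth's theorem fails as well \cite{acmns}. There are positive results on
amalgamation and definability when only small models are admitted, see
Comer \cite{comer84} and Andr\'eka, Comer, Madar\'asz, N\'emeti and Sayed
Ahmed \cite{acmns}. S\'agi and Shelah \cite{ss} found a logic with weak but
not strong interpolation which has infinite models. In each of its models
all relations are definable from one unary relation (see
Remark~\ref{ssrem} for the associated variety). One can also enlarge the
language instead of restricting the models. For two variables, ten Cate
and J.~Comer \cite{tcc} showed that under natural closure conditions this
leads to all first order sentences.

In the positive results obtained by restricting models, very few relations
are definable. We prove that no choice of axiom schemes avoids this. Our
main result, Theorem~\ref{main}, says that {\em in a subvariety of $RCA_n$
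or $RPEA_n$ with $AP$ there is a finite bound on the number of
$(n-1)$-ary relations of a simple algebra. Consequently the variety is
locally finite, finitely axiomatizable and decidable.} The same
consequence $\varphi\models\neg\psi$ lacks an interpolant in all
subvarieties without such a bound.

A subvariety need not contain a full set algebra and need not be
determined by frames, so we cannot choose convenient models. The
counterexample has to be found inside an arbitrary algebra of relations,
possibly without atoms. We use canonical Ramsey theory and an adversary
argument, of the kind familiar from lower bounds for decision trees. The
underlying observation is old: quantifiers cannot see how a relation is
cut into pieces with equal projections (see for example \cite{an}).

Our second result, Theorem~\ref{wild}, shows that the situation is quite
different without representability. {\em For $5\le n<\omega$ there are
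continuum many subvarieties of $CA_n$ with $AP$ which are neither locally
finite nor decidable.} All of them separate weak from strong
interpolation.

Section~\ref{grids} contains the definitions and the Ramsey theory.
Section~\ref{interp} treats interpolation, and Section~\ref{alg} draws the
algebraic consequences. The non-representable varieties are constructed in
Section~\ref{nonrep}.

Our notation is as follows. The number $n\ge2$ is finite, and a natural
number is the set of its predecessors. We write ${}^nU$ for the set of
$n$-tuples from $U$. For $s\in{}^nU$ and $i<n$, the $(n-1)$-tuple $s^i$ is
obtained by deleting the entry $s_i$. For cylindric and polyadic algebras
we refer to \cite{hmt}, and for universal algebra to \cite{bs}.

\section{Set Algebras and Grids}\label{grids}

In Sections~\ref{grids}--\ref{alg}, $\Gamma$ is either the trivial group or
the group of all permutations of $n$. For $X\subseteq{}^nU$, $i,j<n$ and
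$\tau:n\to n$ put
\[
C_iX=\{s:\ s^i=t^i\text{ for some }t\in X\},\qquad
D_{ij}=\{s:s_i=s_j\},
\]
\[
\tau X=\{s:s\circ\tau\in X\}.
\]
A {\em set algebra} with base $U\ne\emptyset$ is a Boolean algebra $A$ of
subsets of ${}^nU$ with the constants $D_{ij}$ and the operations $C_i$ and
$\pi\in\Gamma$. A member of $A$ is {\em invariant} if it is fixed by
$\Gamma$. The variety generated by the set algebras is denoted by $\Rep_n$.
It is $RCA_n$ or $RPEA_n$, according to the choice of $\Gamma$. It is a
discriminator variety, and its simple members are, up to isomorphism, the
set algebras.

A non-injective $\tau:n\to n$ is a composition of maps which move only one
point. Hence $X\mapsto\tau X$ is a composition of operations
$C_i(D_{ij}\cap\,\cdot\,)$. Let
\[
A^-=\{X\subseteq{}^{n-1}U:\ X\times U\in A\}.
\]
It follows that a relation from $A^-$, applied to any $n-1$ of the
variables, defines a member of $A$. It also follows that each $C_iY$ with
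$Y\in A$ has the form $\{s:s^i\in X\}$ with $X\in A^-$.

As usual we identify terms with $n$-variable formulas. If $\Gamma$ is
trivial, the arguments of an $n$-ary relation symbol are not to be
permuted. An $(n-1)$-ary symbol stands for a term $c_{n-1}x$. An equation is
thus an axiom scheme, and a subvariety of $\Rep_n$ is an extension of
$n$-variable logic by axiom schemes.

\begin{definition}
Let $V$ be a variety of cylindric or polyadic equality algebras. Write
$\varphi\models_V\psi$ if $\varphi=1$ implies $\psi=1$ in $V$. We say that
$V$ has {\em weak interpolation} if, whenever $\varphi\models_V\psi$, some
$\vartheta$ in the common symbols of $\varphi$ and $\psi$ satisfies
$\varphi\models_V\vartheta\models_V\psi$. {\em Strong interpolation} is
defined in the same way, using validity of $\varphi\le\psi$ in $V$.

A variety $V\subseteq\Rep_n$ is {\em narrow} if there is $m<\omega$ such that
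$|A^-|\le m$ for all set algebras $A\in V$.
\end{definition}

Ultraproducts of simple members of $\Rep_n$ are simple. So a variety which
is not narrow contains a set algebra $A$ with $A^-$ infinite. We now find a
combinatorial configuration in any such algebra.

A {\em $d$-box of side $N$} is a finite Cartesian product whose first $d$
factors have $N$ elements and whose remaining factors are singletons. A
{\em subbox} of it is a $d$-box contained in it.

\begin{lemma}\label{ramsey}
For all $d,N$ there is $N'$ with the following property. For every function
$f$ on a $d$-box of side $N'$ there are a subbox $W$ of side $N$ and a set
$J\subseteq d$ such that, for $s,t\in W$, we have $f(s)=f(t)$ if and only if
$s|J=t|J$.
\end{lemma}

\begin{proof}
The Erd\H{o}s--Rado canonical theorem \cite{er}, in its finite form, says the
following for large $N'$. For any function on the increasing $d$-tuples from
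$N'$ there are $J\subseteq d$ and a set $I\subseteq N'$ of size $dN$ such that
two tuples from $I$ have the same value exactly when they agree on $J$.
Enumerate each of the first $d$ factors by $N'$, apply this to $f$, and cut
$I$ into $d$ consecutive parts of size $N$.
\end{proof}

Fix a set algebra $A$ with base $U$. The {\em type} $\tp(s)$ of an $n$-tuple is
the ultrafilter $\{X\in A:s\in X\}$. Types of $(n-1)$-tuples are defined
likewise from $A^-$. If $\tp(s^i)=\tp(t^i)$, then $s$ and $t$ belong to the
same sets $C_iY$, $Y\in A$.

\begin{definition}
Let $2\le d\le n$. A $d$-box $W\subseteq{}^nU$ is a {\em grid} if the following
hold, where $W^i=\{s^i:s\in W\}$.
\begin{itemize}
\item[(G1)] $W^0\cap W^1=\emptyset$, and distinct members of $W^0\cup W^1$ have
distinct types.
\item[(G2)] For each $i<n$ there is $\delta(i)<d$ such that $\tp(s^i)=\tp(t^i)$
whenever $s,t\in W$ differ only at the coordinate $\delta(i)$.
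\item[(G3)] There are pairwise disjoint invariant sets $b_s\in A$ $(s\in W)$
with $s\in b_s$.
\end{itemize}
\end{definition}

These conditions are inherited by subboxes.

\begin{lemma}\label{gridlemma}
If $A^-$ is infinite, then for some $d$ there are $d$-boxes of every finite side
which are grids.
\end{lemma}

\begin{proof}
Call $k\le n-1$ {\em good} if ${}^{n-1}U$ contains $k$-boxes of every finite side
whose members have pairwise distinct types.

First we show that $1$ is good. Let $A_k$ be the Boolean algebra of those
$X\subseteq{}^kU$ for which $X\times{}^{n-k}U\in A$. Take the least $k$ with $A_k$
infinite, so $1\le k\le n-1$. There is an atom $a$ of $A_{k-1}$ such that
$a\times U$ contains arbitrarily many disjoint non-empty members of $A_k$. Each
of these projects onto $a$, because $a$ is an atom. So for a fixed $p\in a$ there
are arbitrarily many $u\in U$ for which the tuples $(p,u)$ are separated by
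$A_k$. Move $u$ to the first place and pad the tuples with a fixed element. This
gives the required $1$-boxes.

Let $d-1$ be the largest good number. Take a $(d-1)$-box
$Z_0\times\dots\times Z_{n-2}$ of very large even side whose members have
distinct types. Divide $Z_0$ into halves $Z',Z''$, and discard half of each of
$Z_1,\dots,Z_{d-2}$. Then
\[
W=Z'\times Z''\times Z_1\times\dots\times Z_{n-2}
\]
is a $d$-box satisfying (G1). In particular its members have distinct types.
Apply Lemma~\ref{ramsey} successively to the $n$ functions $s\mapsto\tp(s^i)$
and to
\[
O(s)=\{\tp(s\circ\pi):\pi\in\Gamma\}.
\]
Call the resulting subbox $W$ again. Its side $N$ can be made as large as we
wish.

Suppose that $J=d$ for the function $s\mapsto\tp(s^i)$. This function does not
depend on $s_i$, so $d\le i\le n-1$. Then $W^i$ is a $d$-box of side $N$ in
${}^{n-1}U$ whose members have distinct types. For large $N$ this is impossible,
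since $d$ is not good. This proves (G2).

The sets $O(s)$ are orbits of $\Gamma$ on the ultrafilters of $A$, and $O$ takes
each value at most $n!$ times. For $N>n!$ we therefore have $J=d$ for the
function $O$. So the finite sets $O(s)$ are pairwise disjoint. Choose disjoint
$a_s\in A$ such that $a_s$ belongs to every ultrafilter in $O(s)$. The sets
$b_s=\bigcap_{\pi\in\Gamma}\pi a_s$ satisfy (G3).
\end{proof}

\section{Interpolation}\label{interp}

Write $x,y,\bar z$ for the $n$ variables. Let $R,S$ be $n$-ary relation symbols,
and let $X,P_0,P_1,Q_0,Q_1$ be $(n-1)$-ary ones. The sentence $\varphi$ is the
universal closure of the conjunction of
\[
R(x,y,\bar z)\to\big(X(x,\bar z)\leftrightarrow X(y,\bar z)\big),\qquad
S(x,y,\bar z)\to\big(X(x,\bar z)\leftrightarrow\neg X(y,\bar z)\big).
\]
Put $R_{00}=R_{01}=R_{10}=R$ and $R_{11}=S$. The sentence $\psi$ is
\begin{align*}
\exists\bar z\Big[&\bigwedge_{P\in\{P_0,P_1,Q_0,Q_1\}}
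 \forall x\forall y\,\big(P(x,\bar z)\wedge P(y,\bar z)\to R(x,y,\bar z)\big)\\
&\wedge\bigwedge_{k,l<2}\exists x\exists y\,
 \big(P_k(x,\bar z)\wedge Q_l(y,\bar z)\wedge R_{kl}(x,y,\bar z)\big)\Big].
\end{align*}

\begin{lemma}\label{incons}
$\varphi\wedge\psi$ has no model.
\end{lemma}

\begin{proof}
In a model, fix $\bar z$ as in $\psi$. The truth value of $X(\cdot,\bar z)$ is
constant on each of the non-empty sets $P_k(\cdot,\bar z)$ and
$Q_l(\cdot,\bar z)$. Call these values $p_k$ and $q_l$. The second line of $\psi$
gives $p_1=q_0=p_0=q_1\ne p_1$.
\end{proof}

We shall build relations satisfying $\varphi$, while keeping a region in which
they can be changed without affecting a given finite set of sentences. A change
in this region will make $\psi$ true.

Fix a set algebra $A$ with $A^-$ infinite, and $d$ as in Lemma~\ref{gridlemma}.
A {\em colouring} is a function $\rho:{}^nU\to3$ whose three fibres are invariant
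members of $A$. A {\em position} is a triple $(W,b,\rho)$, where $W$ is a grid,
$b=(b_s)_{s\in W}$ is as in (G3), and $\rho$ is a colouring. A {\em completion} of
the position is a colouring which agrees with $\rho$ outside
$\bigcup_{s\in W}b_s$. The next lemma deals with one layer of quantifiers.

\begin{lemma}\label{step}
For all $N,m$ there is $N'$ with the following property. Let $(W,b,\rho)$ be a
position with $W$ of side $N'$. Let $\B$ be a Boolean subalgebra of $A$, closed
under $\Gamma$, with $|\B|\le m$. Then there are a position $(W',b',\rho')$ and a
set $T\subseteq W-W'$ such that
\begin{enumerate}
\item[(1)] $W'$ is a subbox of $W$ of side $N$, and $b'_s\subseteq b_s$ for
$s\in W'$;
\item[(2)] $\rho'$ is constant on each $b_t$ with $t\in T$, and agrees with $\rho$
elsewhere;
\item[(3)] each $t\in T$ has a coordinate $j$ such that $t_j\ne s_j$ for all
$s\in(T\cup W')-\{t\}$;
\item[(4)] for $p\in\B$, $i<n$ and $\varepsilon<3$, the set
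$C_i(p\cap\kappa^{-1}(\varepsilon))$ is the same for all completions $\kappa$ of
$(W',b',\rho')$.
\end{enumerate}
\end{lemma}

By (1) and (2), completions of the new position are completions of the old one.

\begin{proof}
By Lemma~\ref{ramsey}, for large $N'$ there is a subbox $W''$ of side at least
$N+3nN^d$ which lies in one atom $a$ of $\B$. Choose a subbox $W'$ of $W''$ of
side $N$.

For $s\in W'$, $i<n$ and $\varepsilon<3$, obtain $t(s,i,\varepsilon)\in W''$ from
$s$ by changing its entry at $\delta(i)$. The new entry is taken outside the
corresponding factor of $W'$, and no new entry is used twice at the same
coordinate. This is possible because there are $3nN^d$ triples
$(s,i,\varepsilon)$. Let $T$ consist of these tuples. Then (3) holds. Give $\rho'$
the value $\varepsilon$ on $b_{t(s,i,\varepsilon)}$, and let it agree with $\rho$
elsewhere. For $s\in W'$ put
\[
a_s=a\cap\bigcap_{i<n,\ \varepsilon<3}C_i\big(a\cap b_{t(s,i,\varepsilon)}\big),
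\qquad
b'_s=b_s\cap\bigcup_{\pi\in\Gamma}\pi a_s .
\]
For $t=t(s,i,\varepsilon)$ we have $t\in a\cap b_t$, and $\tp(s^i)=\tp(t^i)$ by
(G2). Hence $s\in a_s$, and so $s\in b'_s$. We have obtained a position
satisfying (1) and (2).

Let $H=\bigcup_{s\in W'}b'_s$. We claim:
\begin{quote}
$(*)$ For $v\in H$, $i<n$ and $\varepsilon<3$ there is $w\notin H$, in the same
atom of $\B$ as $v$, such that $w^i=v^i$ and $\rho'(w)=\varepsilon$.
\end{quote}
The group $\Gamma$ preserves $H$ and $\rho'$ and permutes the atoms of $\B$. So it
suffices to prove $(*)$, for all $i$ and $\varepsilon$, when $v\in a_s$ for some
$s\in W'$. In that case the definition of $a_s$ gives a suitable
$w\in a\cap b_{t(s,i,\varepsilon)}$.

By $(*)$, every completion $\kappa$ of the new position satisfies
\[
C_i\big(p\cap\kappa^{-1}(\varepsilon)\big)
=C_i\big((p\cap\rho'^{-1}(\varepsilon))-H\big)\qquad(p\in\B).
\]
This proves (4).
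\end{proof}

\begin{theorem}\label{insep}
Let $A$ be a set algebra with base $U$ and with $A^-$ infinite. Let $\Theta$ be a
finite set of sentences in $R$, $S$ and names for members of $A$. Then there are
$R,S,R',S'\in A$ and $X,P_0,P_1,Q_0,Q_1\in A^-$ such that
\[
(U,R,S,X)\models\varphi,\qquad (U,R',S',P_0,P_1,Q_0,Q_1)\models\psi,
\]
and $(U,R,S)$ and $(U,R',S')$ satisfy the same members of $\Theta$.
\end{theorem}

\begin{proof}
We shall choose $E,G\in A$ and associate with a colouring $\kappa$ the relations
\[
R_\kappa=E\cup(G\cap\kappa^{-1}(1)),\qquad S_\kappa=G\cap\kappa^{-1}(2).
\]
After this substitution, the members of $\Theta$ become terms in $E$, $G$, the
fibres of $\kappa$ and the named members of $A$. We may assume that each of these
terms begins with a cylindrification. Let $h$ bound the nesting depth of
cylindrifications in them.

\smallskip\noindent{\em The initial position.}
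Let $m_0$ bound the size of any Boolean algebra generated by the diagonals and by
the $\Gamma$-images of the named elements and two further elements. Let $m_{q+1}$
bound the size of a Boolean algebra with $(3n+1)m_q$ generators. Put $N_h=2$. For
$q<h$, let $N_q$ be the number given by Lemma~\ref{step} for $N_{q+1}$ and $m_q$.

Take a position $(W_0,b,\rho_0)$ in which $W_0$ has side $N_0$ and $\rho_0$ is
constantly $0$. Let $Z=W_0^0\cup W_0^1$. By (G1) there are pairwise disjoint
$e_u\in A^-$ $(u\in Z)$ with $u\in e_u$. Define
\[
E=\bigcup_{u\in Z}\{v:\ v^0\in e_u,\ v^1\in e_u\},\qquad
G=\bigcup_{s\in W_0}\{v\in b_s:\ v^0\in e_{s^0},\ v^1\in e_{s^1}\}.
\]
Let $\B_0$ be the Boolean algebra generated by the diagonals and by the
$\Gamma$-images of $E$, $G$ and the named elements.

\smallskip\noindent{\em Fixing the truth values.}
For $q=0,\dots,h-1$ apply Lemma~\ref{step} to the current position and to $\B_q$.
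This gives a position with a grid $W_{q+1}$ of side $N_{q+1}$, and a set
$T_q\subseteq W_q-W_{q+1}$. Let $\B_{q+1}$ be generated by $\B_q$ and the sets in
(4). It has at most $m_{q+1}$ elements. It is closed under $\Gamma$, because
$\pi C_iY=C_{\pi(i)}\pi Y$. Denote the last position by $(W_h,b^*,\rho)$.

For each term of depth at most $q\le h$ there are $p_0,p_1,p_2\in\B_q$ such that,
for every completion $\kappa$ of the last position, the value of the term is
\[
\bigcup_{\varepsilon<3}\big(p_\varepsilon\cap\kappa^{-1}(\varepsilon)\big).
\]
This follows by induction on the term. Boolean operations and members of $\Gamma$
preserve this form. By (4), applying $C_i$ to such a set, where $q<h$, gives a
member of $\B_{q+1}$ which does not depend on $\kappa$. In particular, the truth
values of the members of $\Theta$ in $(U,R_\kappa,S_\kappa)$ are the same for all
these completions.

\smallskip\noindent{\em A completion satisfying $\varphi$.}
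Let $T=\bigcup_{q<h}T_q$. Consider the bipartite graph with sides $W_0^0$ and
$W_0^1$ which has an edge $\{t^0,t^1\}$ for each $t\in T$. Distinct tuples give
distinct edges.

This graph is a forest. Suppose it has a cycle, and take an edge $t\in T_q$ of the
cycle with $q$ least. All edges of the cycle come from $T_q\cup W_{q+1}$. By (3)
there is $j$ such that no other edge of the cycle has the entry $t_j$ at $j$.
Choose $i<2$ with $i\ne j$. Then the vertex $t^i$ lies on no other edge of the
cycle, a contradiction.

Hence there is $f:Z\to2$ such that, for $t\in T$, we have $f(t^0)\ne f(t^1)$ exactly
when $\rho(t)=2$. Put $X=\bigcup\{e_u:f(u)=1\}$.

If $v\in E$, then $v^0\in X\Leftrightarrow v^1\in X$. Suppose $v\in G$ and
$\rho(v)\ne0$. By (1) and (2), $v\in b_t$ for some $t\in T$ with $\rho(t)=\rho(v)$.
The sets $b_s$ are disjoint, so $v^0\in e_{t^0}$ and $v^1\in e_{t^1}$. Thus $X$
separates $v^0$ from $v^1$ exactly when $\rho(v)=2$. This shows that
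$(U,R_\rho,S_\rho,X)\models\varphi$.

\smallskip\noindent{\em A completion satisfying $\psi$.}
The grid $W_h$ contains four distinct tuples $s_{kl}=(x_k,y_l,\bar z)$, $k,l<2$. Let
$\kappa$ be $2$ on $b^*_{s_{11}}$, let it be $1$ on the other three sets
$b^*_{s_{kl}}$, and let it agree with $\rho$ elsewhere. Put $P_k=e_{(x_k,\bar z)}$
and $Q_l=e_{(y_l,\bar z)}$. With $R_\kappa$ and $S_\kappa$ for $R$ and $S$, the first
line of $\psi$ holds because $E\subseteq R_\kappa$. The second line is witnessed by
the tuples $s_{kl}$, which belong to $G$.

So $R=R_\rho$, $S=S_\rho$, $R'=R_\kappa$ and $S'=S_\kappa$ are as required.
\end{proof}

\begin{corollary}\label{wi}
If $V\subseteq\Rep_n$ is a variety which is not narrow, then the consequence
$\varphi\models_V\neg\psi$ has no interpolant. Hence every subvariety of $\Rep_n$
with weak interpolation is narrow.
\end{corollary}

\begin{proof}
The consequence holds by Lemma~\ref{incons}. Take a set algebra $A\in V$ with $A^-$
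infinite. If there were an interpolant, we could apply Theorem~\ref{insep} to its
universal closure. That sentence would be true in $(U,R,S)$ and false in
$(U,R',S')$.
\end{proof}

Theorem~\ref{insep} allows names for members of $A$. So there is no interpolant over
$A$ even with the help of built-in relations from $A$, such as an order or the graph
of a pairing function.

\section{Consequences for Representable Algebras}\label{alg}

A class $K$ has $AP$ if, for all embeddings $f_k:B\to A_k$ $(k=1,2)$ between members
of $K$, there are $C\in K$ and embeddings $g_k:A_k\to C$ with $g_1f_1=g_2f_2$. We call
a variety {\em decidable} if its equational theory is decidable. We use the standard
fact that in our discriminator varieties every universal sentence is, on simple
algebras, effectively equivalent to an equation.

\begin{lemma}\label{narrow}
Every narrow variety is locally finite, finitely axiomatizable and decidable.
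\end{lemma}

\begin{proof}
Let $V$ be narrow with bound $m$. Start from the finitely based variety of all
$n$-dimensional cylindric, respectively polyadic equality, algebras. Let $V_m$ be the
subvariety whose simple members are those in which each $c_i$ takes at most $m$
values. This is a universal condition, so $V_m$ is finitely based. It contains $V$.

For simple $A\in V_m$, let $A_*$ be the Boolean subalgebra generated by the diagonals
and the ranges of the $c_i$. It is a subalgebra of $A$, and its size is bounded in
terms of $m$ and $n$. Any $k$ elements of $A$ lie in the Boolean algebra generated by
$A_*$ and their $\Gamma$-images, and this is again a subalgebra. So the $k$-generated
simple members of $V_m$ have bounded size. Therefore $V_m$ is locally finite.

Now let $A$ be finite and simple. Let $p_A$ send each atom of $A$ to the atom of $A_*$
above it. This map commutes with $\Gamma$. For an atom $x$ we have $c_ix\in A_*$, so
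$c_ix\ge p_A(x)$, and hence $c_ix=c_ip_A(x)$. Suppose that $A'$ is another such algebra
with $A'_*=A_*$, and that $q$ is a $\Gamma$-equivariant map from the atoms of $A'$ onto
those of $A$ with $p_Aq=p_{A'}$. Then taking preimages under $q$ embeds $A$ into $A'$.

There are finitely many possibilities for $A_*$. For each, there are finitely many
isomorphism types of a $\Gamma$-orbit together with an equivariant map to the atoms of
$A_*$. Count the orbits of atoms of $A$ of each type. By Dickson's lemma, every
infinite sequence of finite simple members of $V_m$ has a term $A$ and a later term
$A'$ such that $A_*\cong A'_*$, the same types occur in both, and each type occurs at
least as often in $A'$ as in $A$. Then a map $q$ as above exists, so $A$ embeds into
$A'$.

It follows that, up to isomorphism, only finitely many finite simple algebras are
minimal under embedding in $V_m-V$. By local finiteness, a simple member of $V_m$
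belongs to $V$ exactly when none of these embeds into it. This is expressed by one
universal sentence. So $V$ is finitely based.

Finally, the equations valid in $V$ can be enumerated from the finite basis. The others
can be enumerated by searching through the finite members of $V$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
Let $2\le n<\omega$, and let $V$ be a subvariety of $RCA_n$ or of $RPEA_n$ with the
Amalgamation Property. Then $V$ is narrow. In particular $V$ is locally finite,
finitely axiomatizable and decidable, and there are only countably many such varieties.
\end{theorem}

\begin{proof}
Suppose $V$ is not narrow, and take a set algebra $A\in V$ with $A^-$ infinite. Let
$\Theta_0\subseteq\Theta_1\subseteq\cdots$ be finite sets whose union is the set of all
sentences in $R,S$. Apply Theorem~\ref{insep} to each $\Theta_k$. The resulting sequences
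define elements $R,S,X,R',S',P_0,P_1,Q_0,Q_1$ of a non-principal ultrapower $A^*\in V$ of
$A$. They satisfy
\[
\varphi(R,S,X)=1,\qquad \psi(R',S',P_0,P_1,Q_0,Q_1)=1.
\]
An equation between terms holds of given relations exactly when the universal closure of
the corresponding equivalence is true. So the pairs $(R,S)$ and $(R',S')$ satisfy the same
equations in $A^*$.

Let $B$ be the subalgebra generated by $R$ and $S$. Let $f_1:B\to A^*$ be the inclusion,
and let $f_2:B\to A^*$ be the embedding with $f_2(R)=R'$ and $f_2(S)=S'$. An amalgam of
$f_1$ and $f_2$ in $V$ is non-trivial, so it has a homomorphism onto a set algebra. The
images of our elements in that set algebra form a model of $\varphi\wedge\psi$. This
contradicts Lemma~\ref{incons}. The remaining assertions follow from Lemma~\ref{narrow}.
\end{proof}

\begin{remark}\label{ssrem}
The variety $U_n$ of \cite{ss} is generated by the finite cylindric set algebra $F$ of an
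infinite, co-infinite unary relation $P$. So it is narrow. The class of models used in
\cite{ss} is not closed under definitional expansions, however, and properties of that
logic need not pass to $U_n$. Indeed, let $n\ge3$. The relation $e$ defined by
$P(x)\leftrightarrow P(y)$ is the only equivalence relation with two classes in $F$. So
the subalgebra generated by $e$ has only one homomorphism into $F$. The inclusion of the
minimal subalgebra into it is therefore a non-surjective epimorphism of $U_n$. Thus $U_n$
does not have the Strong Amalgamation Property asserted in \cite[Theorem~5.3(1)]{ss}. We
make no use of that assertion.
\end{remark}

\section{Non-Representable Varieties}\label{nonrep}

In this section $n\ge5$ and all algebras are cylindric. We construct algebras with two
features. Every non-minimal subalgebra contains a certain element $\z$. Over $\z$, a
subalgebra amounts to a family of relations closed under full first order definability.
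Amalgamation will then follow from ordinary model theory.

The first feature comes from an abstract Steiner system with blocks of size $n-1$. The
second uses Tarski's method of pairing \cite{tg}. The description of atoms by labelled
configurations is in the style of \cite{hh}.

A {\em pairing structure} is $\M=(M,\langle\cdot,\cdot\rangle,g)$, where $M$ is infinite,
$\langle\cdot,\cdot\rangle:M\times M\to M$ is a bijection, and $g:M\to M$ is arbitrary.
Write $a=\langle\hd\,a,\tl\,a\rangle$. Let $f_1,\dots,f_8:M\to M$ be the functions
\[
a\mapsto\langle a,a\rangle,\ \langle a,\hd\,a\rangle,\ \langle a,\tl\,a\rangle,\
\langle a,g(a)\rangle;\qquad
\langle a,b\rangle\mapsto\langle b,a\rangle;
\]
\[
\langle a,\langle b,c\rangle\rangle\mapsto
\langle a,b\rangle,\ \langle b,c\rangle,\ \langle a,c\rangle .
\]
Let $r=\binom n2\ge10$. The {\em colours} are the elements of $M$ and further objects
$\tg0,\dots,\tg r$, called {\em tags}.

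A {\em small configuration} is a set of at most $n-1$ points, some of whose
$(n-2)$-element subsets are called {\em flat}. If it has $n-1$ points, we require one of
the following:
\begin{itemize}
\item all its $(n-2)$-element subsets are flat (it is a {\em block});
\item exactly one of them is flat;
\item none of them is flat, and the set is given a colour.
\end{itemize}
Subsets inherit the structure.

A {\em large configuration} is a choice of flat sets and colours on the set $n$ which makes
each $n-\{i\}$ a small configuration. We describe it by a sequence
$\lambda_0,\dots,\lambda_{n-1}$ of {\em labels}. Here $\lambda_i=\beta$ if $n-\{i\}$ is a
block, $\lambda_i$ is the {\em arrow} $\ar j$ if its only flat subset is $n-\{i,j\}$, and
otherwise $\lambda_i$ is its colour. The only restriction on such a sequence is
\begin{equation}\label{compat}
\lambda_i\in\{\beta,\ar j\}\iff\lambda_j\in\{\beta,\ar i\}\qquad(i\ne j).
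\end{equation}

\begin{definition}
The following large configurations are {\em admissible}.
\begin{itemize}
\item[(a)] $\lambda_i=\beta$ for some $i$, and all other labels are $\ar i$.
\item[(b)] $\lambda_i=\ar j$ and $\lambda_j=\ar i$ for one pair $\{i,j\}$. The other labels
are colours, and at most one of them differs from $\tg0$.
\item[(c)] There are two disjoint such pairs, and the other labels are $\tg0$.
\item[(d)] All labels are colours, at most two differ from $\tg0$, and at most one lies in
$M$.
\item[(e)] $(\tg k,\dots,\tg k,\tg{k-1})$, for $1\le k\le r$.
\item[(f)] $(a,f_k(a),\tg k,\dots,\tg k)$, for $a\in M$ and $1\le k\le8$.
\item[(g)] For each pair $i<j$ fix an index $l\notin\{i,j\}$ and a non-zero tag, using
different tags for different pairs. For $a,b\in M$ admit the sequence with $\lambda_i=a$,
$\lambda_j=b$, $\lambda_l=\langle a,b\rangle$ and this tag in all other places.
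\end{itemize}
An {\em atom} is either an admissible configuration, enumerated by the identity map $s$ of
$n$, or the isomorphism type of a small configuration $P$ together with a surjection
$s:n\to P$. We denote an atom by its enumeration. Atoms $s,t$ {\em agree off} a non-empty
set $I\subseteq n$ if $s_l\mapsto t_l$ $(l\notin I)$ is a well defined isomorphism of small
configurations. Let $A(\M)$ be the algebra of all sets of atoms, where
$d_{ij}=\{s:s_i=s_j\}$ and $c_iX$ is the set of atoms which agree off $\{i\}$ with a member
of $X$.
\end{definition}

For non-injective $\tau:n\to n$ and an atom $s$, the map $s\circ\tau$ determines an atom. As
in set algebras, $\tau X=\{s:s\circ\tau\in X\}$ is a term operation. Let $\Delta$ be the set
of injective atoms. For a set $Y$ of labels, let $L_i(Y)$ be the set of atoms which are
injective on $n-\{i\}$ and induce there a configuration with label in $Y$. If $Y$ contains
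no arrows, then
\begin{equation}\label{move}
L_j(Y)=c_j(d_{ij}\cap L_i(Y))\qquad(i\ne j).
\end{equation}
Put $\z=L_0(\{\beta\})$.

\begin{lemma}\label{ca}
$A(\M)$ is a simple member of $CA_n$. Its minimal subalgebra consists of the Boolean
combinations of diagonals.
\end{lemma}

\begin{proof}
Agreement off $\{i\}$ is an equivalence relation. For $j\ne i$, each of its classes contains
exactly one atom of $d_{ij}$, obtained by replacing $s_i$ with $s_j$. This gives all the
cylindric axioms except $c_ic_j=c_jc_i$ (compare \cite[2.7.40]{hmt}).

For that axiom, let $s,t$ agree off $\{i,j\}$. It suffices to find an atom which agrees with
$s$ off $\{i\}$ and with $t$ off $\{j\}$. Identify the common part $P$ of $s$ and $t$. If
$s_j\in P$ or $t_i\in P$, a substitution instance of $t$ or of $s$ will do. Otherwise we must
combine two one-point extensions of $P$.

If $|P|\le n-4$, take their union, with no flat set. If $|P|=n-3$, each extension is flat or
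not. According as two, one or none of them are flat, make the union a block, a configuration
with one flat set, or a configuration of colour $\tg0$.

If $|P|=n-2$, we are given labels $\lambda_i,\lambda_j$ satisfying (\ref{compat}). For
$(\beta,\beta)$, identify the two new points. Up to symmetry the other cases are the
following, where $l,l'\notin\{i,j\}$ are distinct.
\begin{itemize}
\item For $(\beta,\ar i)$ and $(\ar l,\ar l)$, use (a).
\item For $(\ar j,\ar i)$, and for $\ar l$ with a colour, use (b).
\item For $(\ar l,\ar{l'})$, use (c).
\item For two colours, use (d) or (g).
\end{itemize}
So $A(\M)\in CA_n$. Every atom is connected by substitutions to the unique constant atom.
Hence $c_0\cdots c_{n-1}X=1$ for $X\ne\emptyset$, and the algebra is simple.

Every small configuration extends to one with $n-1$ points. Every label occurs at every
possible place in (a), (b) or (d). Therefore
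\begin{quote}
$(**)$ every small configuration on a subset of $n$ extends to an admissible configuration.
\end{quote}
It follows that $c_i$ sends the set of all atoms with a given kernel to a union of such sets.
This proves the last assertion.
\end{proof}

\begin{lemma}\label{rigid}
{\rm(1)} Every non-minimal subalgebra of $A(\M)$ contains $\z$.

{\rm(2)} There is a quantifier-free formula $\zeta(x)$, independent of $\M$, whose only solution
in $A(\M)$ is $\z$.
\end{lemma}

\begin{proof}
Call $L_0(Y)$ {\em symmetric} if $Y$ contains all of $\ar1,\dots,\ar{(n-1)}$ or none of them. An
element $x$ is symmetric exactly when it is disjoint from all $d_{jk}$ with $0<j<k$, and
$\tau x=x$ for every $\tau$ which permutes $n-\{0\}$ and has $\tau(0)=1$.

Let $\zeta(x)$ say that $x$ is non-zero and symmetric, and that
$\Delta\cap x\cap c_1(d_{01}\cap x)=\emptyset$. No admissible configuration has
$\lambda_0=\lambda_1=\beta$. There is one in which both labels are arrows, and for each colour
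there is one in which both labels are that colour. This proves (2).

For (1), let $B$ be non-minimal. Some member of $B$ splits the set of atoms with a certain kernel
into two non-empty parts. If this set is not $\Delta$, apply a retraction $\tau$ of $n$ with that
kernel. By $(**)$, the result splits $\Delta$. So in either case $B$ splits $\Delta$.

Exactly one injective atom has $\lambda_0=\beta$. Take the part of $\Delta$ which omits it, and
apply $c_0$. We obtain $L_0(Y)\in B$ with $Y\ne\emptyset$ and $\beta\notin Y$. Taking a union of
substitution instances, we may assume that $L_0(Y)$ is symmetric.

Let $F$, respectively $F'$, be the set of atoms for which $s_2,\dots,s_{n-1}$ are distinct and form
a flat, respectively non-flat, set. If $Y$ has no arrows, then $F'=c_1L_0(Y)$. Otherwise the
complementary set of labels $Y'$ consists of $\beta$ and possibly some colours, and
$L_0(Y')\in B$. If $Y'=\{\beta\}$ we are done. If not, then
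\[
F'=c_0c_1\big(\Delta\cap L_0(Y')\cap L_1(Y')\big),
\]
which lies in $B$ by (\ref{move}). So $F'\in B$, and hence $F\in B$. Finally, $\z$ is an
intersection of substitution instances of $F$.
\end{proof}

\begin{lemma}\label{code}
All terms in the following statements are independent of $\M$.

{\rm(1)} $L_0(M)$ is the value of a term at $\z$.

{\rm(2)} A subalgebra of $A(\M)$ containing $\z$ is generated by $\z$ and those of its members which
have the form $L_0(Y)$, $Y\subseteq M$.

{\rm(3)} For every first order sentence $\chi$ about $\M$ and $k$ additional unary relations, one can
compute a term $t_\chi$ such that, for all $Y_1,\dots,Y_k\subseteq M$,
\[
(\M,Y_1,\dots,Y_k)\models\chi\iff t_\chi(\z,L_0(Y_1),\dots,L_0(Y_k))\ne0 .
\]
\end{lemma}

\begin{proof}
Call a set of atoms {\em named} if it is the value at $\z$ of a term independent of $\M$. The set
$F=c_1\z$ and its substitution instances are named. So every condition on the kernel and the flat sets
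of an atom defines a named set.

We show that the sets $L_i(\{\tg k\})$ are named. By (\ref{move}) it suffices to do so for one $i$.
There is only one injective atom beginning with $\ar1,\ar0,\ar3,\ar2$. It is of kind (c). Since
$n\ge5$, we can apply $c_4$ to it, and we obtain $L_4(\{\tg0\})$.

Suppose the tags $\tg0,\dots,\tg{k-1}$ have been treated, where $1\le k\le r$. Consider an injective atom
whose last label is $\tg{k-1}$ and whose other labels are colours different from these tags. It is not of
kind (d), where $\tg0$ occurs at least three times. It is not of kind (f) or (g), where the tag occurs at
least twice. So it is $(\tg k,\dots,\tg k,\tg{k-1})$, and applying $c_0$ gives $L_0(\{\tg k\})$. This
completes the induction, and (1) follows.

The {\em pattern} of an atom is obtained by replacing all its colours from $M$ by a symbol $*$. There are
finitely many patterns, and the set $\Pi$ of atoms with a given pattern is named. If $*$ does not occur,
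$\Pi$ is a singleton. Otherwise there is an index $i$ such that the colour induced on $n-\{i\}$ gives a
bijection $\Pi\to M$. For non-injective atoms, and for kinds (b) and (d), use the only colour from $M$.
For kind (f) use $\lambda_0$, and for kind (g) use $\lambda_l$. So for $X\subseteq\Pi$ there is
$Y\subseteq M$ with
\[
c_iX=L_i(Y),\qquad X=\Pi\cap L_i(Y).
\]
Together with (\ref{move}), this proves (2).

For (3), represent $Y\subseteq M$ by $L_0(Y)$. Let $\Pi_k$ be the set of atoms of kind (f) with tag $\tg k$.
Then
\[
L_1(f_k[Y])=c_1(\Pi_k\cap L_0(Y)),\qquad L_0(f_k^{-1}[Y])=c_0(\Pi_k\cap L_1(Y)).
\]
So images and preimages under the $f_k$, as well as the Boolean operations on subsets of $M$, are given by
terms with the parameter $\z$.

Identify a binary relation on $M$ with the set of codes $\langle a,b\rangle$ of its pairs. The identity
relation and the graphs of $\hd$, $\tl$ and $g$ are the ranges of $f_1,\dots,f_4$. The identity relation on
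a set $Y$ is $f_1[Y]$. The converse $Y^\smile$ is $f_5[Y]$. The relative product $Y;Y'$ is
$f_8\big[f_6^{-1}[Y]\cap f_7^{-1}[Y']\big]$.

Rewrite $\chi$ in terms of these binary relations, say with the variables $x_0,\dots,x_{m-1}$, where
$m\ge2$. Let $p_j$ be the graph of $\hd\circ\tl^j$. The map $w\mapsto(p_0(w),\dots,p_{m-1}(w))$ is onto
${}^mM$. Represent a formula $\theta$ by the relation
\[
[\theta]=\{(w,w'):\ \theta(p_0(w),\dots,p_{m-1}(w))\}.
\]
Boolean connectives correspond to Boolean operations, and
\[
[Y(x_i,x_j)]=((p_i;Y)\cap p_j);(M\times M),\qquad
[\exists x_i\theta]=\Big(\bigcap_{j\ne i}p_j;p_j^\smile\Big);[\theta].
\]
So $L_0([\chi])$ is given by a term, which we take as $t_\chi$.
\end{proof}

\begin{theorem}\label{wild}
Let $5\le n<\omega$. There are $2^{\aleph_0}$ subvarieties of $CA_n$ which have the Amalgamation Property
and weak interpolation, but which are not locally finite, are not decidable, and do not have strong
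interpolation.
\end{theorem}

\begin{proof}
Let $\Sigma$ be the complete theory of a pairing structure. Let $K_\Sigma$ be the class of algebras
embeddable into some $A(\M)$ with $\M\models\Sigma$.

By the proof of Lemma~\ref{code}, the set of atoms is a finite disjoint union of singletons and copies of
$M$. On this union, the diagonals and the relations of agreement are defined by first order formulas
independent of $\M$. Hence taking ultraproducts of sets of atoms embeds an ultraproduct of algebras
$A(\M_i)$ into $A(\M^*)$, where $\M^*$ is the ultraproduct of the $\M_i$. This embedding respects $\z$ and
the operation $Y\mapsto L_0(Y)$. So $K_\Sigma$ is a class of simple algebras closed under subalgebras and
ultraproducts. By J\'onsson's lemma, it is the class of all simple members of the variety $V_\Sigma$ which it
generates.

\smallskip\noindent{\em Amalgamation in $K_\Sigma$.}
Let $\M,\M'\models\Sigma$, let $B$ be a subalgebra of $A(\M)$, and let $h:B\to A(\M')$ be an embedding. It
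suffices to amalgamate $h$ with the inclusion of $B$.

Suppose first that $B$ is not minimal. By Lemma~\ref{rigid}, $\z\in B$ and $h(\z)=\z$. Let
$\mathcal Y=\{Y\subseteq M:L_0(Y)\in B\}$. For $Y\in\mathcal Y$, the element $h(L_0(Y))$ is fixed by $c_0$, and
it lies below $L_0(M')$ by Lemma~\ref{code}(1). So it equals $L_0(Y')$ for some $Y'\subseteq M'$. By
Lemma~\ref{code}(3),
\[
(\M,Y)_{Y\in\mathcal Y}\equiv(\M',Y')_{Y\in\mathcal Y}.
\]
By the Keisler--Shelah theorem \cite[6.1.15]{ck}, elementarily equivalent structures have isomorphic
ultrapowers. Identify such ultrapowers, and let $\M^*$ be the underlying pairing structure. The resulting
embeddings of $A(\M)$ and $A(\M')$ into $A(\M^*)$ identify $\z$ with $\z$, and $L_0(Y)$ with $L_0(Y')$. By
Lemma~\ref{code}(2), they amalgamate the two embeddings of $B$.

If $B$ is minimal, use isomorphic ultrapowers of $\M$ and $\M'$. Any two homomorphisms from $B$ into the same
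algebra are equal.

\smallskip\noindent{\em Amalgamation in $V_\Sigma$.}
This step is standard. Let $B$ be a common subalgebra of $A_1,A_2\in V_\Sigma$. A maximal ideal of one of
$A_1,A_2$ meets $B$ in a maximal ideal of $B$. By congruence extension, this is also the trace of a maximal
ideal of the other algebra. Amalgamate the two simple quotients over the quotient of $B$. The product of these
amalgams, taken over all maximal ideals of $A_1$ and of $A_2$, is an amalgam of $A_1$ and $A_2$. Weak
interpolation follows from $AP$ and congruence extension \cite{pigo}.

\smallskip\noindent{\em The number of varieties.}
If $A(\M)$ embeds into $A(\M')$, then $\M\equiv\M'$, by Lemmas~\ref{rigid}(2) and \ref{code}(3). So different
theories $\Sigma$ give different varieties. There are $2^{\aleph_0}$ such theories, because the set of lengths
of finite cycles of $g$ is arbitrary.

\smallskip\noindent{\em The negative assertions.}
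Let $Y\subseteq M$ code the successor relation on a copy of $\omega$ in $M$. Its powers under relative product
are distinct. So $\z$ and $L_0(Y)$ generate an infinite subalgebra, and $V_\Sigma$ is not locally finite.

Let $\chi$ be a sentence about one binary relation, regarded as a sentence about its set of codes. Since
$\Sigma$ has a countable model, $\chi$ holds in all infinite structures if and only if $K_\Sigma$ satisfies
\[
\forall x\forall y\,\big(\zeta(x)\wedge y=c_0y\wedge y\le\mu(x)\ \to\ t_\chi(x,y)\ne0\big),
\]
where $\mu$ is the term from Lemma~\ref{code}(1). This sentence translates effectively into an equation. Truth
in all infinite structures is undecidable, so $V_\Sigma$ is undecidable.

Finally, let $u(x)$ be a term which, on simple algebras, has the value $1$ if $\zeta(x)$ holds and $0$
otherwise. By Lemma~\ref{rigid}(2), $V_\Sigma$ satisfies
\[
u(x)\cdot x\le -u(y)+y .
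\]
An interpolant would be a term without variables whose value in $A(\M)$ is $\z$. By Lemma~\ref{ca} there is no
such term.
\end{proof}

By Theorem~\ref{main}, none of the varieties $V_\Sigma$ is contained in $RCA_n$. We leave two questions open.
Is the number of subvarieties of $RCA_n$ with $AP$ finite for each finite $n$? Can the bound $n\ge5$ in
Theorem~\ref{wild} be lowered?

\end{document}
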